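\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{ex}[theorem]{Example}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}

\title{Composition series and ideals of reduction number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
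We give a short proof of Kumashiro's bound for the first Hilbert coefficient of a graded module generated in one degree, including the case of equality. Both are read off from an arbitrary composition series of the component that generates the module. We then deduce his theorem on ideals of reduction number two, using only textbook facts.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The purpose of this note is to simplify the proofs of the two main theorems of \cite{K2}. We begin with notation. Let $R=R_0[R_1]$ be a standard graded Noetherian ring over an Artinian local ring $(R_0,\fkm_0)$, and write $\ell(-)$ for length. The {\it Hilbert coefficients} $\rme_i(M)$ of a finitely generated graded $R$-module $M$ of dimension $s\ge1$ are defined by
\[
\ell(M_n)=\sum_{i=0}^{s-1}(-1)^i\rme_i(M)\binom{n+s-1-i}{s-1-i}\qquad(n\gg0),
\]
and $\rme_0(M)>0$; see \cite[Section 4.1]{BH}. Given a graded module $N$, an {\it $N$-filtration} of $M$ is a finite chain of graded submodules from $0$ to $M$ whose factors are all isomorphic to $N$. The first theorem is the following.

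\begin{theorem}[{\cite[Theorem 1.1]{K2}}]\label{thm1}
Assume that $\dim R\ge2$ and that $\fkp=\fkm_0R$ is prime. Let $M=RM_t$ be a finitely generated graded $R$-module with $\dim M=\dim R$ and $\Ass_RM=\Min_RM$. Put $B=R/\fkp$ and $\rho=\ell_{R_\fkp}(M_\fkp)$.
\begin{enumerate}[{\rm (a)}]
\item We have $\rme_0(M)=\rho\,\rme_0(B)$ and $\rme_1(M)\le t\,\rme_0(M)+\rho\,\rme_1(B)$.
\item Among the conditions
\begin{enumerate}[{\rm (i)}]
\item $\rme_1(M)=t\,\rme_0(M)+\rho\,\rme_1(B)$,
\item $M$ has a $B(-t)$-filtration,
\item $\ell(M_t)=\rho$,
\end{enumerate}
the last two are equivalent and imply the first. All three are equivalent if $B$ satisfies Serre's condition $(S_2)$.
\end{enumerate}
\end{theorem}

In \cite{K2}, condition (ii) is written as a list of exact sequences $0\to B(-t)\to M^i\to M^{i+1}\to0$ leading from $M^0=M$ to $0$. This is the same condition: the $M^i$ are the quotients of $M$ by the terms of the filtration. Condition (iii) is a by-product of our argument.

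When $R$ is a polynomial ring over a field, Theorem \ref{thm1} goes back to Ghezzi, Hong, and Vasconcelos \cite[Corollary 5.4]{GHV}, who obtained it from their results on the sign of $\rme_1$ for parameter ideals. The only proof of the general case that we know is that of \cite{K2}. It embeds $B(-t)$ in $M$, removes the embedded primes of the cokernel by a graded version of a lemma of Bourbaki, and repeats; the result is a sequence of diagrams with an auxiliary module at each step.

Our observation is that no such construction is needed. Any composition series of $M_t$ generates a filtration of $M$ with factors $(B/\fka_i)(-t)$, and the difference between the two sides of the inequality in (a) is the sum of the multiplicities of those $B/\fka_i$ with $\height\fka_i=1$. If it vanishes and $B$ satisfies $(S_2)$, then the first nonzero $\fka_i$ would contain a regular sequence $u,v$, and the relation $vu=uv$ rules this out.

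The second theorem concerns an $\fkm$-primary ideal $I$ of a Cohen--Macaulay local ring $(A,\fkm)$ of dimension $d\ge2$. Let $\calG(I)=\bigoplus_{n\ge0}I^n/I^{n+1}$, and define the integers $\rme_i(I)$ by
\[
\ell(A/I^{n+1})=\sum_{i=0}^d(-1)^i\rme_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0).
\]
Recall that if $A/\fkm$ is infinite, then every minimal reduction $Q$ of $I$ is a parameter ideal. In that case $\ell(A/I)\ge\rme_0(I)-\rme_1(I)$ by Northcott \cite{No}, and equality characterizes $I^2=QI$ by Huneke \cite{H} and Ooishi \cite{O}. The analogue for reduction number two was obtained under extra hypotheses in \cite{K1}, and in general in \cite[Theorem 1.3]{K2}.

\begin{theorem}[Theorem \ref{thm3}]\label{thm2}
If $I^3=QI^2$ for a parameter ideal $Q\subseteq I$, then
\[
\ell(A/I)\ge\rme_0(I)-\rme_1(I)+\rme_2(I),
\]
with equality exactly when $\depth\calG(I)\ge d-1$.
\end{theorem}

As in \cite{K2}, we apply Theorem \ref{thm1} to the Sally module. The deduction there quotes the structure of Sally modules from \cite{GNO} and formulas for $\rme_1(I)$ and $\rme_2(I)$ from \cite{HM, CPR}, and it treats reduction number one separately. Here one lemma on Koszul homology, proved in full, replaces these results.

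Several of our devices are borrowed. Filtrations with cyclic factors are classical, and a composition series of $R_0$ is used in \cite[Example 2.7(b)]{K2} to filter a polynomial ring over $R_0$. The argument with $u,v$ is the usual one for the vanishing of $\operatorname{Ext}^1$ in grade two. The sources for the lemma on Sally modules are given just before its statement.

Section \ref{section2} contains the proof of Theorem \ref{thm1}, and Section \ref{section3} that of Theorem \ref{thm2}.

\section{The filtration generated by a composition series}\label{section2}

In this section we keep the hypotheses and notation of Theorem \ref{thm1} and put $d=\dim R$. The prime $\fkp$ is nilpotent. Hence $B$ is a standard graded domain of dimension $d$ over a field, and $\Ass_RM=\{\fkp\}$. In particular, every element of $R\setminus\fkp$ is a nonzerodivisor on $M$.

\begin{proof}[Proof of Theorem \ref{thm1}]
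Take a composition series $0=N_0\subset N_1\subset\dots\subset N_s=M_t$ of the $R_0$-module $M_t$. Choose $x_i\in N_i\setminus N_{i-1}$ and put $F_i=RN_i$, so that $F_s=M$ and $F_i=F_{i-1}+Rx_i$. We have $\fkm_0x_i\subseteq F_{i-1}$, and $x_i\notin F_{i-1}$ because $(F_{i-1})_t=N_{i-1}$. Thus
\[
F_i/F_{i-1}\cong(B/\fka_i)(-t)\qquad(1\le i\le s)
\]
for proper graded ideals $\fka_i$ of $B$. Localizing at $\fkp$ shows that exactly $\rho$ of the $\fka_i$ are zero.

(a): We add up the Hilbert polynomials of the factors, omitting terms of degree less than $d-2$. By Pascal's rule, a factor with $\fka_i=0$ contributes
\begin{equation}\label{shift}
\rme_0(B)\binom{n+d-1}{d-1}-\bigl(t\,\rme_0(B)+\rme_1(B)\bigr)\binom{n+d-2}{d-2}.
\end{equation}
Since $\dim B/\fka_i=d-\height\fka_i$, a factor with $\height\fka_i=1$ contributes $\rme_0(B/\fka_i)\binom{n+d-2}{d-2}$, and a factor with $\height\fka_i\ge2$ contributes nothing. Therefore $\rme_0(M)=\rho\,\rme_0(B)$ and
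\begin{equation}\label{defect}
\rme_1(M)=t\,\rme_0(M)+\rho\,\rme_1(B)-\sum_{\height\fka_i=1}\rme_0(B/\fka_i).
\end{equation}
Each term of the sum is positive, which proves (a).

(b): A $B(-t)$-filtration of $M$ has $\rho$ factors, as one sees by localizing at $\fkp$. So (ii) gives $\ell(M_n)=\rho\,\ell(B_{n-t})$ for all $n$. This yields (i) by \eqref{shift}, and (iii) on taking $n=t$. Conversely, (iii) says that $s=\rho$, so all the $\fka_i$ vanish and (ii) holds.

Finally, assume (i) and that $B$ satisfies $(S_2)$. We claim that all the $\fka_i$ vanish, which gives (ii). If not, let $i$ be the least index with $\fka_i\ne0$, and put $F=F_{i-1}$. By \eqref{defect} we have $\height\fka_i\ge2$, so $(S_2)$ gives
\[
\grade(\fka_i,B)=\min\{\depth B_\fkq\mid \fkq\supseteq\fka_i\}\ge2
\]
(\cite[Proposition 1.2.10]{BH}). Choose $u,v\in R$ whose images form a $B$-regular sequence in $\fka_i$. The module $F$ is filtered by copies of $B$, on which $u$ acts injectively. Hence $F/uF$ is filtered by copies of $B/uB$, and $v$ acts injectively on $F/uF$. Now $ux_i$ and $vx_i$ lie in $F$, and
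\[
v(ux_i)=u(vx_i)\in uF.
\]
It follows that $ux_i\in uF$. Since $u\notin\fkp$ is a nonzerodivisor on $M$, we get $x_i\in F$, a contradiction.
\end{proof}

The hypothesis $(S_2)$ cannot be omitted from the last assertion of Theorem \ref{thm1}.

\begin{ex}
Let $M=\mathbb{C}[X,Y]$, and let $R=\mathbb{R}\oplus M_1\oplus M_2\oplus\cdots$. Then $R$ is a standard graded domain of dimension two over $\mathbb{R}$, and $M=RM_0$ is torsionfree of rank $\rho=1$. The Hilbert polynomials of $M$ and $R$ coincide, so (i) holds. But $\ell(M_0)=2$, so (ii) and (iii) fail.
\end{ex}

\section{Application to reduction number two}\label{section3}

We now turn to Theorem \ref{thm2}, for which we fix the following notation.

\begin{setting}
Let $(A,\fkm)$ be a Cohen--Macaulay local ring of dimension $d\ge2$. Let $I$ be an $\fkm$-primary ideal and $Q=(a_1,\dots,a_d)\subseteq I$ a parameter ideal with $I^3=QI^2$. Inside the polynomial ring $A[z]$, consider the Rees algebras $T=A[Qz]\subseteq\calR(I)=A[Iz]$. Put $G=\calG(I)=\calR(I)/I\calR(I)$, and let
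\[
S=I\calR(I)/IT=\bigoplus_{n\ge1}(I^{n+1}/Q^nI)z^n
\]
be the {\it Sally module} of Vasconcelos \cite{V}. Write $\bff$ for the sequence $a_1z,\dots,a_dz$ in $T$, and $\rmH_i(-)$ for Koszul homology with respect to $\bff$.
\end{setting}

Because $a_1,\dots,a_d$ is a regular sequence, $T/QT$ is a polynomial ring over $A/Q$ in the images of $\bff$ (\cite[Theorem 1.1.8]{BH}). Consequently
\begin{equation}\label{poly}
T/JT\cong(A/J)[X_1,\dots,X_d]\qquad\text{whenever }Q\subseteq J\subseteq\fkm.
\end{equation}

The statements of the next lemma are known (\cite{V, VP}; see also \cite[Proposition 2.2]{GNO}), and we prove them directly. The chain $T^{(j)}$ in the proof appears in \cite[Definition 2.5 and Proposition 2.6]{K3}, where it is used to embed $S$ in a free module when $A$ has a coefficient field. The module $L$ and the sequence \eqref{GL} are taken from Puthenpurakal \cite[Section 4]{P}.

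\begin{lemma}\label{sally}
\begin{enumerate}[{\rm (a)}]
\item $\Ass_TS\subseteq\{\fkm T\}$.
\item $\depth G\ge d-1$ if and only if $\rmH_i(S)=0$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The $T$-module $E=A[z]/IT$ contains $S$. Put $T^{(j)}=T+Tz+\dots+Tz^j$ for $j\ge0$. Its component of degree $n$ is $Q^{\max\{n-j,0\}}z^n$, so $T^{(j)}/T^{(j-1)}\cong(T/QT)(-j)$ for $j\ge1$. Thus $E$ is the union of the ascending chain $T^{(j)}/IT$, whose factors are $T/IT$ and shifts of $T/QT$. By \eqref{poly}, each factor has $\fkm T$ as its only associated prime and $\bff$ as a regular sequence. Passing to extensions and then to the union, we obtain
\[
\Ass_TE=\{\fkm T\}\qquad\text{and}\qquad\rmH_i(E)=0\quad(i\ge1).
\]
The first equality proves (a).

(b): Put $L=E/S=\bigoplus_{n\ge0}(A/I^{n+1})z^n$. The vanishing just proved gives $\rmH_i(S)\cong\rmH_{i+1}(L)$ for $i\ge1$. Also, $G/\bff G$ has finite length, so the depth sensitivity of the Koszul complex (\cite[Theorem 1.6.17]{BH}) gives $\depth G=d-\max\{i\mid\rmH_i(G)\ne0\}$. We must therefore show that $\rmH_i(G)=0$ for all $i\ge2$ if and only if $\rmH_i(L)=0$ for all $i\ge2$.

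The surjections $A/I^{n+1}\to A/I^n$ define an exact sequence of graded $T$-modules
\begin{equation}\label{GL}
0\to G\to L\to L(-1)\to0,
\end{equation}
and hence exact sequences
\[
\rmH_{i+1}(L)(-1)\to\rmH_i(G)\to\rmH_i(L)\to\rmH_i(L)(-1).
\]
The ``if'' part follows at once. Conversely, if $\rmH_i(G)=0$, then $\rmH_i(L)_n$ embeds in $\rmH_i(L)_{n-1}$ for every $n$. As $\rmH_i(L)$ vanishes in negative degrees, it is zero.
\end{proof}

We can now prove Theorem \ref{thm2}, in the more detailed form of \cite[Theorem 3.3]{K2}. Put $B=T/\fkm T\cong(A/\fkm)[X_1,\dots,X_d]$.

\begin{theorem}\label{thm3}
We have $\ell(A/I)\ge\rme_0(I)-\rme_1(I)+\rme_2(I)$, and the following conditions are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\ell(A/I)=\rme_0(I)-\rme_1(I)+\rme_2(I)$.
\item $S$ has a $B(-1)$-filtration (with no factors if $S=0$).
\item $\depth G\ge d-1$.
\end{enumerate}
Under these conditions, for every $n\ge0$,
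\[
\ell(A/I^{n+1})=\rme_0(I)\binom{n+d}{d}-\rme_1(I)\binom{n+d-1}{d-1}+\rme_2(I)\binom{n+d-2}{d-2}.
\]
\end{theorem}

\begin{proof}
From $I^3=QI^2\subseteq QI$ we get $S=TS_1$ and $IS=0$. So $S$ is a module over $R=T/IT\cong(A/I)[X_1,\dots,X_d]$, finitely generated in degree one. If $S\ne0$, then by Lemma \ref{sally}(a) it has dimension $d$ and satisfies the hypotheses of Theorem \ref{thm1} with $t=1$. If $S=0$, we put $\rme_0(S)=\rme_1(S)=0$.

For $n\ge0$ we have $\ell(A/I^{n+1})=\ell(A/Q^n)+\ell(Q^n/Q^nI)-\ell(S_n)$. Evaluating the first two terms by \eqref{poly} and using Pascal's rule, we find
\begin{equation}\label{hilb}
\ell(A/I^{n+1})=\ell(A/Q)\binom{n+d}{d}-\bigl(\ell(A/Q)-\ell(A/I)\bigr)\binom{n+d-1}{d-1}-\ell(S_n).
\end{equation}
Comparison of coefficients gives $\rme_1(I)=\rme_0(I)-\ell(A/I)+\rme_0(S)$ and $\rme_2(I)=\rme_1(S)$. Hence
\begin{equation}\label{diff}
\ell(A/I)-\bigl(\rme_0(I)-\rme_1(I)+\rme_2(I)\bigr)=\rme_0(S)-\rme_1(S).
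\end{equation}
The polynomial ring $B$ satisfies $(S_2)$ and has $\rme_1(B)=0$. So Theorem \ref{thm1} gives the inequality and the implication (a) $\Rightarrow$ (b); both are trivial if $S=0$.

(b) $\Rightarrow$ (c): Since $\bff$ is $B$-regular, the filtration shows that $\rmH_i(S)=0$ for $i\ge1$. Now apply Lemma \ref{sally}(b).

(c) $\Rightarrow$ (a): By Lemma \ref{sally}(b), the Koszul complex of $\bff$ on $S$ is a resolution of $S/\bff S$, which is $S_1$ placed in degree one. Taking Hilbert series gives $(1-w)^d\sum_n\ell(S_n)w^n=\ell(S_1)w$, that is,
\[
\ell(S_n)=\ell(S_1)\left[\binom{n+d-1}{d-1}-\binom{n+d-2}{d-2}\right]\qquad(n\ge0).
\]
Thus $\rme_0(S)=\rme_1(S)$, and (a) follows from \eqref{diff}. Substituting this expression for $\ell(S_n)$ into \eqref{hilb} proves the last assertion.
\end{proof}

\end{document}
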